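\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title{Exactly Unbiased Estimators for the Crosswise Model\\ with Inattentive Respondents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anchor questions are used to correct crosswise surveys for random answering. The corrected estimator of Atsusaka and Stevenson is stated to be unbiased, but it has a bias of order $1/n$, and it is inconsistent when attention is correlated with the sensitive trait. We give sharp solutions to both problems. Sampling until the anchor answers reach a preset total yields an exactly unbiased estimator that attains the information bound in finite samples, and no other design does so. With a fixed sample size, unbiased estimation is impossible. We compute the minimax bias exactly and construct an efficient estimator whose bias decays exponentially with the best possible constant. When attention depends arbitrarily on the trait, repeating the anchor gives exact unbiasedness as long as every respondent has some chance of attending. For questionnaires of bounded length we again find the exact minimax bias. With the original two questions, it is about the square of the worst-case bias of the existing estimator.
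\end{abstract}

\section{Introduction}

Surveys about corruption, prejudice, or illegal conduct must protect the people who answer them. The \emph{crosswise model} (Yu, Tian, and Tang 2008) pairs a sensitive statement with an innocuous one and asks only whether the two have the same truth value. The format is demanding, and some respondents answer at random, which pulls the usual prevalence estimate toward one half. Building on H\"oglinger and Diekmann (2017), Atsusaka and Stevenson (2023) proposed to measure this inattention with an \emph{anchor question} whose sensitive item has known prevalence. Their main result states that the corrected estimator is unbiased under three assumptions.\footnote{Equation and figure numbers for that article refer to arXiv:2010.16129.} The same correction formula is used in the later work of Sayed et al.\ (2024).

That result holds only in the large-sample limit, and only under a fourth assumption, namely that attentive and inattentive respondents have the same prevalence. In this article, we determine when exact unbiasedness can be achieved and how closely it can be approached otherwise. We obtain (1) an exactly unbiased sequential estimator that has the least possible variance for its expected sample size; (2) the exact minimax bias with $n$ respondents, which is positive for every $n$; (3) an efficient estimator for existing fixed-size surveys whose bias is exponentially small, with an optimal constant in the exponent; and (4) exactly unbiased and minimax estimators that allow any dependence between the trait and a positive propensity to attend.

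Section~\ref{sec:pitfalls} reviews the anchor correction and related work. Section~\ref{sec:method} states the four theorems, and Section~\ref{sec:numbers} illustrates their magnitudes. Section~\ref{sec:ext} gives extensions and Section~\ref{sec:end} concludes. Proofs are in the Appendix.

\section{Promise and Pitfalls of the Anchor Correction}\label{sec:pitfalls}

\subsection{The Crosswise Model with an Anchor Question}

Let $Z\in\{0,1\}$ indicate the sensitive trait. The quantity of interest is $\pi=\E[Z]$. Code the crosswise answer as $X=1$ for ``both or neither is true'' and $X=-1$ otherwise, and code the anchor answer $W$ in the same way. Let $p$ and $p'$ be the known prevalences of the two innocuous statements and $\pi'$ that of the anchor item, all below $1/2$. Put
\[
c=1-2p,\qquad c'=(1-2p')(1-2\pi'),\qquad b=\frac{c'}{2c}.
\]
An attentive answer to the crosswise question has mean $c(1-2Z)$, and an attentive answer to the anchor has mean $c'$. If a share $\gamma>0$ of answers is attentive and the rest are fair coin flips, the model of Atsusaka and Stevenson reads
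\begin{equation}\label{eq:model}
\E[X]=\gamma c(1-2\pi),\qquad \mu:=\E[W]=\gamma c'.
\end{equation}
Hence $\pi=\frac12-b\rho$, where $\rho=\E[X]/\E[W]$. Their estimator, Equation (3d) of that article, is algebraically equal to
\[
\widehat\pi_{BC}=\tfrac12-b\,\overline X/\,\overline W .
\]

\subsection{Two Limitations}

First, $\widehat\pi_{BC}$ is a ratio. The argument for its unbiasedness replaces $\E[1/\widehat\gamma]$ by $1/\E[\widehat\gamma]$, which is not valid. For even $n$ the denominator can vanish. For odd $n$ (Section~\ref{app:old}),
\begin{equation}\label{eq:oldbias}
\E[\widehat\pi_{BC}]-\pi=\frac{b\,(\E[XW]-\rho)}{n\mu^2}+O(n^{-3/2}).
\end{equation}

Second, the $\pi$ in Equation \eqref{eq:model} is really the prevalence \emph{among attentive respondents}. If some people always answer at random, changing their traits changes the population prevalence and leaves the distribution of the data unchanged. The robustness to such an association reported in Figure 3 of Atsusaka and Stevenson (2023) therefore cannot hold for the population prevalence. This bias does not shrink with $n$.

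\subsection{Related Approaches}

Schnapp (2019) and Sayed et al.\ (2024) estimate $\gamma$ in other ways, by direct questioning and by a nonsensitive control statement, and insert the estimate in the same ratio. Nakamura and Imai (2026) use three imperfect attention checks to identify treatment effects among attentive respondents. Our target is the whole population.

Our tools have precedents in other settings. The sequential information bound is due to Wolfowitz (1947), and plans that attain it were studied by DeGroot (1959), Bhat and Kulkarni (1966), and Trybu{\l}a (1968). Theorem~\ref{thm:seq} adapts that classical theory to the present ratio. For normal data, Andrews and Armstrong (2017) estimate a ratio without bias when the sign of the denominator is known, using a Mills-ratio estimator from Voinov and Nikulin (1993). Their estimator has infinite variance. The estimator in Theorem~\ref{thm:fixed} is a two-sided binomial counterpart with finite variance. Lower bounds by complex analysis appear in Polyanskiy, Suresh, and Wu (2017).

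The duality between Chebyshev approximation and moment matching is also well established (Wu and Yang 2019). Polynomial approximation has been applied to latent heterogeneity by Davezies, D'Haultf{\oe}uille, and Laage (2021), Beyhum et al.\ (2026), and Ali (2026). The closest antecedent of Sections~\ref{sec:noign} and~\ref{sec:never} is Lee and Weidner (2026), who bound treatment effects with polynomial weights in an unknown propensity score. To our knowledge, the estimators and sharp bounds below are new for surveys with inattentive respondents.

\section{The Proposed Methodology}\label{sec:method}

\subsection{The Setup}

Respondents are drawn independently from the population. We keep the three assumptions of Atsusaka and Stevenson and make the fourth explicit.

\begin{assumption}[Random Pick]
An inattentive answer is a fair coin flip.
\end{assumption}
\begin{assumption}[Attention Consistency]
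The two questions have the same attentive share $\gamma$.
\end{assumption}
\begin{assumption}[No Carryover]
Asking one question does not alter the answer to the other.
\end{assumption}
\begin{assumption}[Ignorable Attention]
The prevalence among attentive respondents equals $\pi$.
\end{assumption}

These assumptions give Equation \eqref{eq:model} and do not specify the dependence between a respondent's two answers. Accordingly, let $\M$ be the set of all laws of $(X,W)$ on $\{-1,1\}^2$ that satisfy \eqref{eq:model} for some $\pi\in[0,1]$ and $\gamma\in(0,1]$. A law is \emph{interior} if its four cells have positive probability and $\pi,\gamma\in(0,1)$. For example, if each person attends to both questions or to neither, the law is
\begin{equation}\label{eq:persist}
P_{\theta,\gamma}(x,w)=\tfrac\gamma4(1+c\theta x)(1+c'w)+\tfrac{1-\gamma}4,\qquad \theta=1-2\pi .
\end{equation}
The asymptotic variance of $\sqrt n\,(\widehat\pi_{BC}-\pi)$ is
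\[
v=b^2\,\E[(X-\rho W)^2]/\mu^2 .
\]
A \emph{procedure} interviews respondents until a stopping time $N$ and then reports an estimate. It may use independent randomization.

\subsection{First-Passage Crosswise Estimator}

The bias of $\widehat\pi_{BC}$ comes from its random denominator, and the design can make that denominator constant. Fix an integer $k\ge1$, and sample until the correct anchor answers outnumber the incorrect ones by $k$, counting $W=1$ as correct:
\begin{equation}\label{eq:FP}
N_k=\min\{t: W_1+\dots+W_t=k\},\qquad
\widehat\pi_{FP}=\frac12-\frac bk\sum_{i=1}^{N_k}X_i .
\end{equation}
This is the formula for $\widehat\pi_{BC}$ evaluated at a random sample size.

\begin{theorem}[Exact Unbiasedness and Efficiency]\label{thm:seq}
\leavevmode
\begin{enumerate}
\item[(a)] For every law in $\M$ and every $k\geq 1$,
\[
\E[\widehat\pi_{FP}]=\pi,\qquad \E[N_k]=k/\mu,\qquad \V(\widehat\pi_{FP})=v/\E[N_k].
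\]
\item[(b)] Let $(N,\widehat\pi)$ be unbiased at all interior laws, with $\V(\widehat\pi)$ and $\E[N]$ locally bounded there. Then $\V(\widehat\pi)\ge v/\E[N]$ at every interior law.
\item[(c)] If equality holds in (b) at every interior law, then $(N,\widehat\pi)=(N_k,\widehat\pi_{FP})$ almost surely for some $k$.
\end{enumerate}
\end{theorem}

Unbiasedness thus costs nothing in precision. The variance that $\widehat\pi_{BC}$ approaches in large samples is attained exactly, for every $k$ and without knowledge of $\gamma$.

\subsection{Surveys of Fixed Size}

One would prefer the same conclusion for a fixed number of respondents. This is impossible, and we can say by how much. Fix $\gamma_0\in(0,1)$, let $T_d$ be the Chebyshev polynomial of degree $d\ge1$, and define
\[
r=\frac{1-\sqrt{\gamma_0}}{1+\sqrt{\gamma_0}},\qquad
\beta_d=\frac{1}{2\,T_d\big(\frac{1+\gamma_0}{1-\gamma_0}\big)}=\frac{r^d}{1+r^{2d}} .
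\]
Let $t_1,\dots,t_d\in(\gamma_0,1)$ be the zeros of
\[
C_d(g)=2\beta_d\,T_d\Big(\frac{1+\gamma_0-2g}{1-\gamma_0}\Big)=\prod_{j=1}^d\Big(1-\frac g{t_j}\Big).
\]
From anchor answers $W_1,\dots,W_{d-1}$, form the weights
\begin{equation}\label{eq:H}
H_j=\frac1{c't_j}\prod_{l<j}\Big(1-\frac{W_l}{c't_l}\Big),\qquad j=1,\dots,d .
\end{equation}

\begin{theorem}[Minimax Bias]\label{thm:cheb}
Among all procedures that interview at most $n$ respondents,
\[
\min_{\widehat\pi}\ \sup_{P\in\M:\ \gamma\ge\gamma_0}\big|\E[\widehat\pi]-\pi\big|=\beta_n .
\]
The minimum is attained by $\frac12-b\sum_{j=1}^nH_jX_j$ with $d=n$. In particular, no such procedure is unbiased.
\end{theorem}

The minimax estimator needs $\gamma_0$ and pays no attention to variance. We therefore propose a different estimator for practical use. Let $n\ge2$, $m=\lfloor n/2\rfloor$, and $L\sim\mathrm{Binomial}(n,\frac12)$. Define the truncated means
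\[
\Delta(j)=\begin{cases}\E[\,2L-n\mid L\le j\,],&0\le j<m,\\ \E[\,2L-n\mid L>j\,],&m\le j\le n-1.\end{cases}
\]
Let $K_{-i}$ be the number of respondents other than $i$ with $W=1$, and set
\begin{equation}\label{eq:TM}
\widehat\pi_{TM}=\frac12-b\sum_{i=1}^n\frac{X_i}{\Delta(K_{-i})}.
\end{equation}
This estimator has no tuning parameter and can be computed from any existing survey with an anchor question.

\begin{theorem}[Efficiency with the Optimal Bias Exponent]\label{thm:fixed}
\leavevmode
\begin{enumerate}
\item[(a)] For every law in $\M$,
\[
\E[\widehat\pi_{TM}]-\pi=\big(\tfrac12-\pi\big)(1+\mu)^m(1-\mu)^{n-m},
\quad\text{so}\quad
\big|\E[\widehat\pi_{TM}]-\pi\big|\le\tfrac12e^{-n\mu^2/2}.
\]
\item[(b)] We always have $|\widehat\pi_{TM}-\frac12|\le bn$. For every law in $\M$, $\sqrt n(\widehat\pi_{TM}-\pi)$ converges in distribution to $\mathcal N(0,v)$, and $n\,\E[(\widehat\pi_{TM}-\pi)^2]\to v$.
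\item[(c)] For every $a>\frac12$ there is $\eta>0$ such that the following holds for all large $n$. If an estimator based on $n$ respondents satisfies $|\E[\widehat\pi]-\pi|\le e^{\eta n}e^{-an\mu^2}$ throughout $\M$, then $\E[\widehat\pi^2]>e^{\eta n}$ under $P_{0,\gamma}$ for every $\gamma\in(0,1-e^{-\eta}]$.
\end{enumerate}
\end{theorem}

By part (c), the constant $1/2$ in the exponent of part (a) cannot be increased over the full range of attention levels unless the variance becomes exponentially large.

\subsection{Attention That Depends on the Sensitive Trait}\label{sec:noign}

We now drop Assumption 4. We use a zero-prevalence anchor, which can be repeated with a fresh innocuous statement each time. Assumptions 2 and 3 are imposed at the level of the individual.

\begin{assumption}[Stable Propensity]
Each respondent has a propensity $G\in[0,1]$. Given $(Z,G)$, answers to different questions are independent, and each is attentive with probability $G$. The joint law of $(Z,G)$ is unrestricted.
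\end{assumption}

Under Assumptions 1 and 5, $\E[X\mid Z,G]=cG(1-2Z)$ and $\E[W\mid Z,G]=c'G$. Thus $\widehat\pi_{BC}$ converges to $\E[GZ]/\E[G]$. Over populations with $G\ge\gamma_0$, its worst-case asymptotic bias is $r$ (Section~\ref{app:old}).

Our remedy is to apply the preceding constructions \emph{within} each respondent. We ask the crosswise question once, compute a score, and average the scores over the $n$ respondents. For the first score, we repeat the anchor until that respondent's anchor answers sum to $k$, and we call the number of repetitions $M_k$. For the second, we ask $d-1$ anchors and form the weights \eqref{eq:H} from them. The scores are
\[
\xi_{FP}=\frac12-\frac{b\,X M_k}{k},\qquad \xi_{CH}=\frac12-bX\sum_{j=1}^dH_j .
\]

\begin{theorem}[Estimation without Ignorability]\label{thm:het}
Suppose Assumptions 1 and 5 hold.
\begin{enumerate}
\item[(a)] On $\{G>0\}$, we have $\E[\xi_{FP}\mid Z,G]=Z$ and $\E[M_k\mid Z,G]=k/(c'G)$. If $\E[1/G]<\infty$, the average of $\xi_{FP}$ is exactly unbiased for $\pi$ for every $n$.
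\item[(b)] Let $\xi$ be any score based on one crosswise answer and a stopping time $M$ of anchors, such that $\E[\xi\mid Z=z,G=g]=z$ for all $z$ and all $g\in(0,1)$. Suppose that the conditional means of $\xi^2$ and $M$ are locally bounded in $g$. When $G=g\in(0,1)$ and $Z$ is a fair coin,
\begin{equation}\label{eq:hetvar}
\E\big[(\xi-\tfrac12)^2\big]\ge\frac1{4c^2g^2}\Big(1+\frac{1-(c'g)^2}{(c'g)^2\,\E[M]}\Big).
\end{equation}
The score $\xi_{FP}$ gives equality for every $g$, and does so conditionally on either value of $Z$.
\item[(c)] Among all surveys with at most $d$ questions per respondent, the minimax bias over populations with $G\ge\gamma_0$ equals $\beta_d$, whatever the number of respondents. It is attained by the average of $\xi_{CH}$. The lower bound covers adaptively chosen questions of any format, provided that the law of an attentive answer depends on the respondent only through $Z$ and the law of an inattentive answer does not depend on the respondent.
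\end{enumerate}
\end{theorem}

The condition $\E[1/G]<\infty$ holds in any finite population in which everyone has some chance of attending. Repetition does not weaken privacy about the trait, since the sensitive question is asked only once. By part (c), even $d$ direct questions about the trait would not have a smaller worst-case bias than one crosswise question and $d-1$ anchors.

The case $d=2$ uses exactly the data of Atsusaka and Stevenson. The optimal estimator is then
\begin{equation}\label{eq:two}
\frac12-\frac{4}{c\,(1+6\gamma_0+\gamma_0^2)}\cdot\frac1n\sum_{i=1}^nX_i\Big(1+\gamma_0-\frac{W_i}{c'}\Big),
\end{equation}
and it reduces the worst-case bias from $r$ to $r^2/(1+r^4)$.

Part (c) also shows the value of stopping adaptively. To have a root-mean-square error of order $n^{-1/2}$ uniformly over $G\ge\gamma_0$, a questionnaire of fixed length needs at least $(\log n)/(2\log(1/r))-O(1)$ questions. The first-passage score with $k=1$ achieves that rate with at most $1/(c'\gamma_0)$ anchors per respondent on average.

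\section{Numerical Illustrations}\label{sec:numbers}

All numbers in this section come from the formulas above. First take the law \eqref{eq:persist} with $\pi=0.1$, $c=c'=0.8$, $\gamma=0.5$, and $n=201$. The leading term of the bias of $\widehat\pi_{BC}$ is $-0.008$, while the bias of $\widehat\pi_{TM}$ is $6\times10^{-9}$. The asymptotic standard error of both is about $0.10$. The ratio bias is therefore minor in a single survey, and it matters mainly when many small samples or subgroups are averaged.

A failure of ignorability is more serious. Table~\ref{tab:bias} shows biases that persist in samples of any size.

\begin{table}[h]
\centering
\begin{tabular}{lccc}\hline
 & $\gamma_0=0.25$ & $\gamma_0=0.5$ & $\gamma_0=0.75$\\ \hline
$\widehat\pi_{BC}$, one anchor (asymptotic) & 0.333 & 0.172 & 0.072\\
$\xi_{CH}$, one anchor & 0.110 & 0.029 & 0.005\\
$\xi_{CH}$, two anchors & 0.037 & 0.005 & 0.0004\\
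$\xi_{FP}$ & 0 & 0 & 0\\ \hline
\end{tabular}
\caption{\textbf{Worst-Case Bias without Ignorability.} \textit{Note}: Each entry is the largest absolute bias over all joint laws of $(Z,G)$ with $G\ge\gamma_0$.}\label{tab:bias}
\end{table}

This protection has a cost in variance. Suppose $\pi=0.1$, $c=c'=0.8$, and everyone has $G=0.8$. The variance per respondent is $0.68$ for $\widehat\pi_{BC}$ and $1.78$ for \eqref{eq:two} with $\gamma_0=0.5$. It is $1.01$ for $\xi_{FP}$ with $k=1$, which uses $1.56$ anchors on average.

\section{Extensions}\label{sec:ext}

\subsection{Standard Errors}

Let $N_0=0$, and let $R_j$ be the sum of $X_i$ over $N_{j-1}<i\le N_j$. By the strong Markov property, $R_1,\dots,R_k$ are independent and identically distributed, and $\widehat\pi_{FP}=\frac12-b\overline R$. If $k\geq2$ and $s_R^2$ is their sample variance, then $b^2s_R^2/k$ is exactly unbiased for $\V(\widehat\pi_{FP})$. The usual normal interval is valid as $k\to\infty$. The estimators in Theorem~\ref{thm:het} are sample means, so ordinary standard errors apply. For $\xi_{FP}$ this requires $\E[G^{-3}]<\infty$.

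\subsection{Weighting and Regression}

Suppose that $\E[1/G]<\infty$ and that covariates affect the answers only through $(Z,G)$. Then $\xi_{FP}$ and $Z$ have the same conditional mean given the covariates. Any statistic that is linear in the traits, with coefficients determined by the covariates, keeps its conditional expectation when $Z_i$ is replaced by the score. This covers survey-weighted means, differences between groups, and least-squares coefficients. No model for attention is needed.

\subsection{Respondents Who Never Attend}\label{sec:never}

If $G$ may equal zero, we can still bound $\pi$. Ask $\ell\geq 1$ anchors, and put
\[
V_j=\prod_{l\le j}\Big(1-\frac{W_l}{c'}\Big),\qquad
\xi^-=\frac{1-V_\ell}2-\frac{X}{2c}\sum_{j=0}^{\ell-1}V_j ,
\]
with $V_0=1$. Since $\E[V_j\mid Z,G]=(1-G)^j$, summing the geometric series gives $\E[\xi^-\mid Z,G]=Z\{1-(1-G)^\ell\}$. Therefore
\[
\E[\xi^-]\le\pi\le\E[\xi^-+V_\ell].
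\]
These bounds are the analogue of those of Lee and Weidner (2026) with reference propensity one. Their width $\E[(1-G)^\ell]$ decreases to $\Prb(G=0)$ as $\ell$ grows. This limit cannot be improved, because the traits of people with $G=0$ have no effect on the data.

\section{Concluding Remarks and Practical Suggestions}\label{sec:end}

Anchor questions do permit exactly unbiased estimation, provided that either the number of respondents or the number of anchors is allowed to be random. When the relevant number is capped, the unavoidable bias is given by one Chebyshev formula.

Some limits remain. The lower bounds in Theorems~\ref{thm:seq}(b) and~\ref{thm:cheb} refer to the model $\M$, and further assumptions on the joint law of the two answers could lower them. Theorem~\ref{thm:fixed}(c) concerns the full range of $\gamma$. We have not determined the best exponent for efficient estimators when a lower bound on $\gamma$ is known. Finally, Assumption 5 rules out fatigue and learning across repeated anchors, which should be examined empirically.

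For an existing survey, we suggest reporting $\widehat\pi_{TM}$ together with \eqref{eq:two} for several values of $\gamma_0$, since a large gap points to a failure of ignorability. For a new survey in which ignorability is credible, the design \eqref{eq:FP} is easy to run, and its sample size is predictable. With $\mu=0.64$ and $k=640$, for instance, $N_k$ has mean $1000$ and standard deviation $38$. When ignorability is doubtful, the anchor should be repeated. In all cases, estimates should be truncated to $[0,1]$ only after any averaging. An unbiased estimator with values in $[0,1]$ would vanish almost surely at a full-support law with $\pi=0$, and hence at every law.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Ali, E. 2026. ``Sharp Minimax Rates and Adaptive Estimation of Latent Proportions in Bivariate Poisson Mixtures.'' arXiv:2611.26047.
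\item Andrews, I., and T. B. Armstrong. 2017. ``Unbiased Instrumental Variables Estimation under Known First-Stage Sign.'' \emph{Quantitative Economics} 8:479--503.
\item Atsusaka, Y., and R. T. Stevenson. 2023. ``A Bias-Corrected Estimator for the Crosswise Model with Inattentive Respondents.'' \emph{Political Analysis} 31:134--148.
\item Beyhum, J., G. Dhaene, C. Pakel, and M. Weidner. 2026. ``Approximate Operator Inversion for Average Effects in Nonlinear Panel Models.'' arXiv:2605.05037.
\item Bhat, B. R., and N. V. Kulkarni. 1966. ``On Efficient Multinomial Estimation.'' \emph{Journal of the Royal Statistical Society B} 28:45--52.
\item Davezies, L., X. D'Haultf{\oe}uille, and L. Laage. 2021. ``Identification and Estimation of Average Causal Effects in Fixed Effects Logit Models.'' arXiv:2105.00879.
\item DeGroot, M. H. 1959. ``Unbiased Sequential Estimation for Binomial Populations.'' \emph{Annals of Mathematical Statistics} 30:80--101.
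\item H\"oglinger, M., and A. Diekmann. 2017. ``Uncovering a Blind Spot in Sensitive Question Research.'' \emph{Political Analysis} 25:131--137.
\item Ibragimov, I. A., and R. Z. Has'minskii. 1981. \emph{Statistical Estimation: Asymptotic Theory}. Springer.
\item Lee, S., and M. Weidner. 2026. ``Bounding Treatment Effects by Pooling Limited Information across Observations.'' arXiv:2111.05243, version of May 2026.
\item Nakamura, K., and K. Imai. 2026. ``A General Statistical Framework for Attention and Manipulation Checks.'' arXiv:2611.10515.
\item Polyanskiy, Y., A. T. Suresh, and Y. Wu. 2017. ``Sample Complexity of Population Recovery.'' \emph{Conference on Learning Theory}.
\item Sayed, K. H. A., M. J. L. F. Cruyff, A. Petr\'oczi, and P. G. M. van der Heijden. 2024. ``The Extended Crosswise Model Adjusted for Random Answering.'' arXiv:2412.09506.
\item Schnapp, P. 2019. ``Sensitive Question Techniques and Careless Responding.'' \emph{Methods, Data, Analyses} 13:307--320.
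\item Trybu{\l}a, S. 1968. ``Sequential Estimation in Processes with Independent Increments.'' \emph{Dissertationes Mathematicae} 60.
\item Voinov, V. G., and M. S. Nikulin. 1993. \emph{Unbiased Estimators and Their Applications}, Vol.\ 1. Kluwer.
\item Wolfowitz, J. 1947. ``The Efficiency of Sequential Estimates and Wald's Equation for Sequential Processes.'' \emph{Annals of Mathematical Statistics} 18:215--230.
\item Wu, Y., and P. Yang. 2019. ``Chebyshev Polynomials, Moment Matching, and Optimal Estimation of the Unseen.'' \emph{Annals of Statistics} 47:857--883.
\item Yu, J.-W., G.-L. Tian, and M.-L. Tang. 2008. ``Two New Models for Survey Sampling with Sensitive Characteristic.'' \emph{Metrika} 67:251--263.
\end{list}}

\appendix
\numberwithin{equation}{section}
\section{Appendix: Derivations and Proofs}

Write $\psi_i=X_i-\rho W_i$, so that $\E[\psi_i]=0$. We use Wald's identities in the following form. If the $U_i$ are bounded functions of independent, identically distributed observations and $N$ is a stopping time with $\E[N]<\infty$, then $\E[\sum_{i\le N}U_i]=\E[N]\E[U_1]$. If also $\E[U_1]=0$, then $\E[(\sum_{i\le N}U_i)^2]=\E[N]\E[U_1^2]$.

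\subsection{Bias of the Existing Estimator}\label{app:old}

For odd $n$ we have $|\overline W|\ge1/n$, and
\[
\frac{\overline X}{\overline W}-\rho=\frac{\overline\psi}{\mu}-\frac{\overline\psi\,(\overline W-\mu)}{\mu^2}+\frac{\overline\psi\,(\overline W-\mu)^2}{\mu^2\,\overline W}.
\]
The first term has mean zero, and $\E[\overline\psi(\overline W-\mu)]=(\E[XW]-\rho)/n$. On the event $\mathcal E=\{\overline W\ge\mu/2\}$, the last term contributes $O(n^{-3/2})$ by the Cauchy--Schwarz inequality. Off $\mathcal E$ it is $O(n)$, and Hoeffding's inequality gives $\Prb(\mathcal E^c)\le e^{-n\mu^2/8}$. This proves \eqref{eq:oldbias}.

Under Assumption 5 with $G\ge\gamma_0$ and $\pi$ given, $\E[GZ]/\E[G]$ is largest when $G=1$ on $\{Z=1\}$ and $G=\gamma_0$ on $\{Z=0\}$. The asymptotic bias is then $\pi/\{\pi+\gamma_0(1-\pi)\}-\pi$. Its maximum is $r$, attained at $\pi=\sqrt{\gamma_0}/(1+\sqrt{\gamma_0})$. Negative biases are symmetric.

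\subsection{The Sequential Information Inequality}

We prove the form of Wolfowitz's inequality that we need, by the usual quadratic-mean argument (Ibragimov and Has'minskii 1981).

\begin{lemma}\label{lem:info}
Let $O_1,O_2,\dots$ be independent with law $P$ on a finite set. Let $\psi$ have mean zero and positive variance, and put $P_\epsilon=(1+\epsilon\psi)P$. Let $(N,f)$ be a procedure with $\E_\epsilon[N]$ and $\E_\epsilon[f^2]$ bounded for small $|\epsilon|$. Then $F(\epsilon)=\E_\epsilon[f]$ satisfies
\[
F'(0)=\E[(f-F(0))\,\Sigma],\qquad \Sigma=\sum_{i\le N}\psi(O_i).
\]
Consequently $\V(f)\,\E[N]\,\E[\psi^2]\ge F'(0)^2$. If $F'(0)\neq0$, equality requires $f-F(0)$ to be almost surely a multiple of $\Sigma$.
\end{lemma}

\begin{proof}
Let $\Lambda_t=\prod_{i\le t}(1+\epsilon\psi(O_i))$ and $h=1-\E[\sqrt{1+\epsilon\psi}]$, so that $h/\epsilon^2\to\E[\psi^2]/8$. Conditioning on the past gives
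\[
\E\big[\Lambda^{1/2}_{N\wedge t}\big]-\E\big[\Lambda^{1/2}_{N\wedge(t+1)}\big]=h\,\E\big[\Lambda_t^{1/2};N>t\big].
\]
The variables $\Lambda^{1/2}_{N\wedge t}$ have second moment one and are therefore uniformly integrable. Summing over $t$ yields
\[
1-\E\big[\Lambda_N^{1/2}\big]=h\sum_{t\ge0}\E\big[\Lambda_t^{1/2};N>t\big].
\]
As $\epsilon\to0$, the $t$th term tends to $\Prb(N>t)$. By the Cauchy--Schwarz inequality, the terms with $t\ge J$ sum to at most $\{\E_\epsilon[N]\sum_{t\ge J}\Prb(N>t)\}^{1/2}$, which is uniformly small for large $J$. So the sum tends to $\E[N]$.

Put $D_\epsilon=(\Lambda_N^{1/2}-1)/\epsilon$. Since $N$ is finite under $P_\epsilon$, we have $\E[\Lambda_N]=1$, and hence
\[
\E[D_\epsilon^2]=2\big(1-\E[\Lambda_N^{1/2}]\big)/\epsilon^2\to\E[N]\,\E[\psi^2]/4=\E[(\Sigma/2)^2].
\]
Also $D_\epsilon\to\Sigma/2$ almost surely, so this convergence holds in $L^2$.

Let $\tilde f=f-F(0)$. The variables $\tilde f(\Lambda_N^{1/2}+1)$ are bounded in $L^2$ and converge almost surely to $2\tilde f$, so they converge weakly in $L^2$. Therefore
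\[
\frac{F(\epsilon)-F(0)}\epsilon=\E\big[\tilde f(\Lambda_N^{1/2}+1)D_\epsilon\big]\to\E[\tilde f\,\Sigma].
\]
The remaining claims follow from the Cauchy--Schwarz inequality and Wald's second identity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:seq}}

(a) The anchor total moves in steps of $\pm1$, so it cannot pass $k$ without hitting it. Wald's identity gives $\mu\,\E[N_k\wedge t]\le k$ for all $t$. Thus $\E[N_k]<\infty$, and a second application gives $\mu\,\E[N_k]=k$. Since $\sum_{i\le N_k}W_i=k$,
\[
\widehat\pi_{FP}-\pi=-\frac bk\sum_{i\le N_k}\psi_i .
\]
The right side has mean zero and variance $b^2\,\E[N_k]\,\E[\psi^2]/k^2=v/\E[N_k]$. Applying Wald's second identity to $W_i-\mu$ also gives
\begin{equation}\label{eq:varN}
\V(N_k)=k(1-\mu^2)/\mu^3 .
\end{equation}

(b) Apply Lemma~\ref{lem:info} with $\psi=X-\rho W$. For small $|\epsilon|$, the law $P_\epsilon$ is interior, and its ratio of means is $(\E[X]+\epsilon\E[X\psi])/(\mu+\epsilon\E[W\psi])$. The derivative of this ratio at zero is $\E[\psi^2]/\mu$. Unbiasedness gives $F'(0)=-b\,\E[\psi^2]/\mu$, and the bound follows.

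(c) Put $\widehat\rho=(\frac12-\widehat\pi)/b$, $S^X=\sum_{i\le N}X_i$, and $S^W=\sum_{i\le N}W_i$. Equality at $P$ implies that, for some constant $\kappa_P$,
\begin{equation}\label{eq:equal}
\widehat\rho-\rho(P)=\kappa_P\,\{S^X-\rho(P)S^W\}\quad\text{almost surely.}
\end{equation}
Interior laws have full support and $N$ is finite under each of them, so they have the same null sets for the stopped data. Take expectations in \eqref{eq:equal} under an interior law $P'$ with $\rho(P')\ne\rho(P)$. Wald's identity gives $\kappa_P=1/\{\mu(P')\,\E_{P'}[N]\}$.

Any two interior laws can be compared with a common $P'$. Hence $\kappa_P$ is a constant $1/k>0$, and $\E[N]=k/\mu$ at every interior law. Now \eqref{eq:equal} reads $\widehat\rho-S^X/k=\rho\,(1-S^W/k)$. Using two values of $\rho$, we obtain $S^W=k$ and $\widehat\rho=S^X/k$. So $k$ is an integer and $N\ge N_k$. The two stopping times have the same mean, and therefore $N=N_k$. \qed

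\subsection{Proof of Theorem \ref{thm:cheb}}

We use a standard property of Chebyshev polynomials.

\begin{lemma}\label{lem:dual}
There are points $g_0,\dots,g_d\in[\gamma_0,1]$ and probabilities $w_0,\dots,w_d$ such that every polynomial $R$ of degree at most $d$ satisfies
\[
\sum_{j=0}^d(-1)^jw_jR(g_j)=2\beta_d\,R(0).
\]
\end{lemma}

\begin{proof}
On $[\gamma_0,1]$ we have $|C_d|\le2\beta_d$, and there are points $\gamma_0=g_0<\dots<g_d=1$ with $C_d(g_j)=(-1)^j2\beta_d$. Lagrange interpolation gives $R(0)=\sum_j\ell_jR(g_j)$, where $\ell_j=\prod_{i\ne j}g_i/(g_i-g_j)$ has sign $(-1)^j$. Taking $R=C_d$ shows that $2\beta_d\sum_j|\ell_j|=1$. Set $w_j=2\beta_d|\ell_j|$.
\end{proof}

For the upper bound, suppose the anchor answers are independent with mean $c'g$. The sum of the weights then telescopes:
\begin{equation}\label{eq:tele}
c'g\sum_{j=1}^d\E[H_j]=\sum_{j=1}^d\frac g{t_j}\prod_{l<j}\Big(1-\frac g{t_l}\Big)=1-C_d(g).
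\end{equation}
The weight $H_j$ involves only earlier respondents, so it is independent of $X_j$. Thus $\E[\sum_jH_jX_j]=\rho\{1-C_n(\gamma)\}$. The bias is $(\frac12-\pi)C_n(\gamma)$, which is at most $\beta_n$ in absolute value.

For the lower bound, average over any randomization and regard $\widehat\pi$ as a function of $n$ pairs of answers. The law \eqref{eq:persist} is affine in $\gamma$ and does not depend on $\theta$ at $\gamma=0$. Hence
\[
R(\gamma)=1-\big(\E_{-1,\gamma}[\widehat\pi]-\E_{1,\gamma}[\widehat\pi]\big)
\]
is a polynomial of degree at most $n$ with $R(0)=1$. The laws $P_{-1,\gamma}$ and $P_{1,\gamma}$ have $\pi=1$ and $\pi=0$. If the absolute bias is at most $B$ for $\gamma\ge\gamma_0$, then $|R|\le2B$ on $[\gamma_0,1]$. Lemma~\ref{lem:dual} gives $2\beta_n\le2B$. \qed

\medskip
Assuming that a respondent's two answers are independent would not restore unbiasedness. In that case $R$ is a polynomial of degree at most $2n$ with $R(0)=1$, so it still cannot vanish on an interval.

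\subsection{Proof of Theorem \ref{thm:fixed}(a) and (b)}

(a) The identity $(2l-n)\binom nl=n\binom{n-1}{l-1}-n\binom{n-1}l$ gives
\[
\sum_{l>j}(2l-n)\binom nl=n\binom{n-1}j=-\sum_{l\le j}(2l-n)\binom nl .
\]
Consequently, for $0\le j\le n-1$,
\[
\frac1{\Delta(j)}=\frac{A(j)}{n\binom{n-1}j},\qquad A(j)=2^n\mathbf 1\{j\ge m\}-\sum_{l\le j}\binom nl .
\]
Note that $A(-1)=A(n)=0$. Let $K$ be the number of respondents with $W_i=1$. Omitting terms with zero coefficient, we obtain
\[
\sum_{i=1}^n\frac{W_i}{\Delta(K_{-i})}=\frac K{\Delta(K-1)}-\frac{n-K}{\Delta(K)}
=\frac{A(K-1)-A(K)}{\binom nK}=1-\frac{2^n\,\mathbf 1\{K=m\}}{\binom nm}.
\]
Since $K\sim\mathrm{Binomial}(n,\frac{1+\mu}2)$, this has expectation $1-(1+\mu)^m(1-\mu)^{n-m}$. The pair $(X_i,W_i)$ is independent of $K_{-i}$, so replacing $W_i$ by $X_i$ multiplies the expectation by $\rho$. The bias formula follows from $b\rho=\frac12-\pi$. Finally, $m\le n-m$ implies
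\[
(1+\mu)^m(1-\mu)^{n-m}\le(1-\mu^2)^{n/2}\le e^{-n\mu^2/2}.
\]

(b) If $j\ge m$, then $2L-n\ge1$ on $\{L>j\}$. If $j<m$, then $2L-n\le-2$ on $\{L\le j\}$. So $|\Delta(j)|\ge1$, which gives the deterministic bound.

For $l>j\ge m$, we have $\Prb(L=l+1)/\Prb(L=l)\le q:=(n-j-1)/(j+2)<1$. The mean overshoot $\zeta=\E[L-j-1\mid L>j]$ therefore satisfies $\zeta\le q(\zeta+1)$. Hence
\[
0\le\Delta(j)-(2j+2-n)=2\zeta\le\frac{2(n-j-1)}{2j+3-n}.
\]
Let $S=\sum_iW_i=2K-n$, and take $n\ge4/\mu$. On $\mathcal E=\{S\ge n\mu/2\}$, each $K_{-i}$ is at least $m$, and $2K_{-i}+2-n\in\{S,S+2\}$. It follows that $S\le\Delta(K_{-i})\le S+2+4/\mu$. Thus $|\widehat\pi_{TM}-\widehat\pi_{BC}|=O(1/n)$ uniformly on $\mathcal E$.

The event $\mathcal E^c$ has probability at most $e^{-n\mu^2/8}$, so by the deterministic bound it contributes $o(1/n)$ to the mean squared error. On $\mathcal E$,
\[
\sqrt n\,(\widehat\pi_{BC}-\pi)=-b\sqrt n\;\overline\psi/\,\overline W .
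\]
This variable, multiplied by the indicator of $\mathcal E$, converges in distribution to $\mathcal N(0,v)$ and has bounded fourth moments. Both limits follow. \qed

\subsection{Proof of Theorem \ref{thm:fixed}(c)}

The key step is a Phragm\'en--Lindel\"of estimate. In the next lemma and its proof only, $\pi$ denotes the circle constant.

\begin{lemma}\label{lem:PL}
For $a>\frac12$ and $\delta>0$ there is $\eta_0>0$ with the following property. Let $u$ be subharmonic on $\mathbb C$ with $u(\bar z)=u(z)$. If $u(z)\le|z|^2/2$ for $|z|\le\delta$ and $u(x)\le-ax^2$ for $0\le x\le\delta$, then $u(0)\le-\eta_0$.
\end{lemma}

\begin{proof}
For $\alpha\in(\pi/4,\pi/2)$, put $B=(-a\cos2\alpha-\frac12)/\sin2\alpha$. Since $a>\frac12$, we have $B\to\infty$ as $\alpha\uparrow\pi/2$. Fix $\alpha$ with $B\ge3\pi$, and fix $s$ with $2<s<\pi/\alpha$. The function
\[
\Psi(te^{i\varphi})=-t^2(a\cos2\varphi+B\sin2\varphi)+Ct^s\cos\{s(\varphi-\alpha/2)\}
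\]
is harmonic in the sector $0<\varphi<\alpha$, $0<t<\delta$, and continuous on its closure. The last cosine is at least $\cos(s\alpha/2)>0$ there. We can therefore choose $C>0$, depending only on $a$ and $\delta$, so that $\Psi\ge\delta^2/2$ on the arc $t=\delta$. Also $\Psi\ge-at^2$ on $\varphi=0$, and $\Psi\ge t^2/2$ on $\varphi=\alpha$. By the maximum principle, $u\le\Psi$ throughout the sector.

We have $\int_0^\alpha\cos2\varphi\,d\varphi\ge0$ and $\int_0^\alpha\sin2\varphi\,d\varphi\ge\frac12$. For $0<t\le\delta$, the sub-mean inequality and the symmetry of $u$ give
\[
u(0)\le\frac1\pi\Big\{\int_0^\alpha\Psi(te^{i\varphi})\,d\varphi+(\pi-\alpha)\frac{t^2}2\Big\}
\le\Big(\frac12-\frac B{2\pi}\Big)t^2+Ct^s\le-t^2+Ct^s .
\]
Choose $t$ so small that $Ct^{s-2}\le\frac12$, and set $\eta_0=t^2/2$.
\end{proof}

Take $\delta=c'$ and $\eta=\eta_0/2$. By Jensen's inequality we may assume that $\widehat\pi$ is not randomized. Suppose that it satisfies the bias bound and that $\E_{0,\gamma}[\widehat\pi^2]\le e^{\eta n}$ for some $\gamma\le1-e^{-\eta}$. Let $\E_U$ denote expectation when all answers are independent fair signs. Each cell of $P_{0,\gamma}$ has probability at least $e^{-\eta}/4$, so $\E_U[\widehat\pi^2]\le e^{2\eta n}$.

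For complex $z$, define the polynomial
\[
F_\theta(z)=\E_U\Big[\widehat\pi\prod_{i=1}^n\Big\{1+z\Big(W_i+\frac{c\theta}{c'}X_i+c\theta X_iW_i\Big)\Big\}\Big].
\]
By \eqref{eq:persist}, $F_\theta(\gamma c')=\E_{\theta,\gamma}[\widehat\pi]$. Let $\tau=n^{-1/2}$. Under $\E_U$, the variables $1,W_i,X_i,X_iW_i$ are orthonormal. For $|z|\le c'$, the Cauchy--Schwarz inequality therefore gives
\[
|F_{\pm\tau}(z)|\le e^{\eta n}\Big\{1+|z|^2+|z|^2c^2\tau^2\big(c'^{-2}+1\big)\Big\}^{n/2}
\le e^{\eta n}\,e^{1+n|z|^2/2}.
\]

Put $Q(z)=1-\{F_{-\tau}(z)-F_\tau(z)\}/\tau$. This polynomial has real coefficients, and $Q(0)=1$. The prevalences at $\theta=-\tau$ and $\theta=\tau$ differ by exactly $\tau$. The bias bound and the last display thus imply
\[
|Q(x)|\le2\sqrt n\,e^{\eta n}e^{-anx^2}\quad(0\le x\le c'),\qquad
|Q(z)|\le7\sqrt n\,e^{\eta n}e^{n|z|^2/2}\quad(|z|\le c').
\]
Lemma~\ref{lem:PL} applies to $u=n^{-1}\log\{|Q|/(7\sqrt n\,e^{\eta n})\}$. It yields $\eta+n^{-1}\log(7\sqrt n)\ge2\eta$, which is false for all large $n$. \qed

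\subsection{Proof of Theorem \ref{thm:het}}

(a) Given $(Z,G)$ with $G>0$, the anchor answers are independent with mean $c'G$, and they are independent of $X$. The proof of Theorem~\ref{thm:seq}(a) gives $\E[M_k\mid Z,G]=k/(c'G)$. Hence
\[
\E[\xi_{FP}\mid Z,G]=\frac12-b\,\frac{cG(1-2Z)}{c'G}=Z .
\]
Moreover $\E|\xi_{FP}-\frac12|=\E[1/G]/(2c)$, so the score is integrable when $\E[1/G]<\infty$.

(b) Write $\mu=c'g$. When $Z$ is a fair coin, $X$ is a fair sign independent of the anchors. Relative to this law, the law given $Z=z$ has density $1+(1-2z)cgX$. Subtracting the two unbiasedness equations gives $1=-2cg\,\E[X\xi]$. Thus $f=X(\xi-\frac12)$ has mean $-b/\mu$ for every $g\in(0,1)$.

Apply Lemma~\ref{lem:info} to the anchor sequence with $\psi=W-\mu$, treating $X$ as independent randomization. Under $P_\epsilon$ the anchors have mean $\mu+\epsilon(1-\mu^2)$, so $F'(0)=b(1-\mu^2)/\mu^2$. Therefore
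\[
\E\big[(\xi-\tfrac12)^2\big]=\E[f^2]\ge\frac{b^2}{\mu^2}+\frac{b^2(1-\mu^2)}{\mu^4\,\E[M]} .
\]
This is \eqref{eq:hetvar}, because $b/\mu=1/(2cg)$. For the first-passage score, $(\xi_{FP}-\frac12)^2=b^2M_k^2/k^2$, whose law given $G$ does not depend on $Z$. Equality follows from \eqref{eq:varN} and $\E[M_k]=k/\mu$.

(c) By conditional independence and \eqref{eq:tele},
\[
\E[\xi_{CH}\mid Z,G]=Z+\big(\tfrac12-Z\big)C_d(G).
\]
The absolute bias is therefore at most $\beta_d$ when $G\ge\gamma_0$. For $d=2$ we have $t_1+t_2=1+\gamma_0$ and $t_1t_2=(1+6\gamma_0+\gamma_0^2)/8$, which gives \eqref{eq:two}.

For the lower bound, we construct two populations using Lemma~\ref{lem:dual}. In both, $G=g_j$ with probability $w_j$. In the first, $Z=1$ exactly when $j$ is even. In the second, $Z=1$ exactly when $j$ is odd. Taking $R=1$ in the lemma shows that their prevalences differ by $2\beta_d$.

Fix any sequence of at most $d$ questions and answers for one respondent. Given $Z=z$ and $G=g$, the likelihood of each answer is $g$ times its attentive likelihood plus $1-g$ times its inattentive likelihood. The likelihood of the sequence is thus a polynomial $R_z(g)$ of degree at most $d$, and $R_1(0)=R_0(0)$. Its values in the two populations differ by
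\[
\sum_{j=0}^d(-1)^jw_j\{R_1(g_j)-R_0(g_j)\}=2\beta_d\{R_1(0)-R_0(0)\}=0 .
\]
The likelihood of the whole survey is the product of these respondent likelihoods and of factors describing the choice of questions, which do not depend on the population. So the two populations generate the same distribution of data. Every estimator must have absolute bias at least $\beta_d$ in one of them. \qed

\end{document}
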